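\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Bilinear restriction without wave packets]{Bilinear restriction without wave packets:\\ a short proof of Candy's multi-scale theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Candy's bilinear restriction theorem for general phases at different scales, in the full mixed-norm range and with the sharp dependence on the phases. A change of variables reduces the interaction between distant times to the $L^2$ smoothing of a Radon transform. The rest is almost orthogonality in the time variable. No wave packets, tubes or wave tables are used. The method also gives endline estimates for general phases.
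\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Let $n\ge2$. For $j=1,2$ let $\Lambda_j\subset\R^n$ be open and let $\Phi_j\in C^{5n}(\Lambda_j)$ be real. Put
\[
V=\sup_{\xi\in\Lambda_1,\ \eta\in\Lambda_2}|\nabla\Phi_1(\xi)-\nabla\Phi_2(\eta)|,
\qquad H_j=\|\nabla^2\Phi_j\|_{L^\infty(\Lambda_j)} .
\]
As is implicit in \cite{C}, these numbers are finite and positive. For $\{j,k\}=\{1,2\}$ and $(\tau,h)\in\R^{1+n}$ let
\[
\Sigma_j(\tau,h)=\{\xi\in\Lambda_j\cap(h-\Lambda_k):\ \Phi_j(\xi)+\Phi_k(h-\xi)=\tau\}.
\]
Given $C_0,d_0>0$, we assume the following for $\{j,k\}=\{1,2\}$.
\begin{itemize}
\item[(A1)] For all $(\tau,h)$, all $\xi,\xi'\in\Sigma_j(\tau,h)$ and all $\eta\in\Lambda_k$,
\[
\big|(\nabla\Phi_j(\xi)-\nabla\Phi_j(\xi'))\wedge(\nabla\Phi_j(\xi)-\nabla\Phi_k(\eta))\big|\ge C_0VH_j|\xi-\xi'|.
\]
\item[(A2)] $d_0H_j\le V$, and $\|\nabla^m\Phi_j\|_{L^\infty(\Lambda_j)}\le d_0^{2-m}H_j$ for $3\le m\le5n$.
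\end{itemize}
This is Assumption 1.1 of \cite{C}, without a second inequality in (A1) that we do not need.

Let $u=e^{it\Phi_1(-i\nabla)}u_0$ and $v=e^{it\Phi_2(-i\nabla)}v_0$, where $u_0,v_0\in L^2(\R^n)$ are scalar or $\ell^2$-valued, and $|uv|=|u||v|$. Let $E_1=\supp\widehat{u_0}$ and $E_2=\supp\widehat{v_0}$. Write $B_\rho=\{\xi:|\xi|<\rho\}$. We assume that $E_j+B_{d_0}\subset\Lambda_j$, and that \emph{one} of the following holds.
\begin{itemize}
\item[(S1)] $\min(\diam E_1,\diam E_2)\le d_0$.
\item[(S2)] For all $(\tau,h)$, the set $\Sigma_1(\tau,h)\cap(E_1+B_{d_0})\cap(h-E_2+B_{d_0})$ has surface measure at most $(d_0/C_0)^{n-1}$.
\end{itemize}
We write $\|\cdot\|_{q,r}$ for the norm of $L^q_tL^r_x(\R^{1+n})$.

\begin{theorem}[Candy]\label{main}
Assume the above, and that $H_2\le H_1$. If $1\le q,r\le2$ and $\frac1q+\frac{n+1}{2r}<\frac{n+1}2$, then
\begin{equation}\label{goal}
\|uv\|_{q,r}\le C\,d_0^{\,n+1-\frac{n+1}r-\frac2q}\,V^{\frac1r-1}H_1^{1-\frac1q-\frac1r}
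\Big(\frac{H_1}{H_2}\Big)^{\frac1q-\frac12}\|u_0\|_2\|v_0\|_2,
\end{equation}
where $C$ depends only on $n,q,r,C_0$.
\end{theorem}

With (S1) this is the main theorem of \cite{C}, Theorem 1.2. With (S2) it is the stronger Theorem 1.4 of that paper.

\subsection{Previous results}
At unit scale, the range $q=r>\frac{n+3}{n+1}$ is due to Wolff \cite{W} for the cone and to Tao \cite{T2} for the paraboloid. Other surfaces were treated by Vargas \cite{V}, S.~Lee \cite{L}, Lee and Vargas \cite{LV2} and Bejenaru \cite{B}. Special cases with different scales or mixed norms appear in \cite{T1,LV1,BMV,Sto}. The general statement with its sharp constant is Candy's.

All these proofs use wave packets, followed either by Wolff's combinatorics of tubes or by Tao's wave tables \cite{T1}. The same is true of the recent variable-coefficient work of Schippa and Tataru \cite{ST}. The only proof of Theorem \ref{main} that I know is the original one \cite[Sections 4--10]{C}. It requires a wave packet decomposition with Bessel constant $1+C\epsilon$, energy estimates across conical surfaces, a tube counting lemma, iterated wave tables, and an induction over vector-valued waves with changing Fourier supports.

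On the endline $\frac1q+\frac{n+1}{2r}=\frac{n+1}2$, the cone was treated by Tao \cite{T1} (for $q=r$, with an $\varepsilon$-loss in the ratio of the frequencies) and by Temur \cite{Te}. For the elliptic paraboloid see J.~Lee \cite{JL} and Yang \cite{Y}. These arguments add a further analysis of energy concentration. The endpoint for general surfaces is left open in \cite{B}.

\subsection{What is new}
The main contribution is a proof of Theorem \ref{main} that uses none of this machinery. For a function $F$ on space-time, let $T_F$ be the operator on $L^2$ associated with the bilinear form $(u_0,v_0)\mapsto\int Fuv$. The key fact is a dispersive estimate. If $d_0=V=1$ and the time supports of $F$ and $G$ are at distance $d$, then
\[
\|T_FT_G^*\|\lesssim(1+H_1d)^{-\frac{n-1}2}\|F\|_2\|G\|_2,\qquad
\|T_F^*T_G\|\lesssim(1+H_2d)^{-\frac{n-1}2}\|F\|_2\|G\|_2 .
\]
A matrix coefficient of $T_FT_G^*$ is a four-linear expression in which $F$ multiplies one wave and $G$ another. After a change of variables we can apply Cauchy--Schwarz with the two waves \emph{exchanged}. What remains is a Radon transform, and (A1) says that its rotational curvature does not vanish. The theorem then follows from a $TT^*$ argument and a short recursion on the length of a time interval.

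Sections \ref{s:red}--\ref{s:proof} contain the whole proof. Section \ref{s:end} adds the following result, which to my knowledge is new for general phases.

\begin{theorem}\label{end}
Under the same assumptions on the phases and waves, let $1<q\le2$, $1\le r\le2$ and $\frac1q+\frac{n+1}{2r}=\frac{n+1}2$. Then for every $\varepsilon>0$, \eqref{goal} holds with $C$ replaced by $C_\varepsilon(H_1/H_2)^\varepsilon$, where $C_\varepsilon$ depends only on $n,q,r,C_0,\varepsilon$.
\end{theorem}

This includes $q=r=\frac{n+3}{n+1}$. It also includes the point $(q,r)=(\frac43,2)$ for $n=2$, which is excluded in \cite{Y}.

\subsection{Standard tools}
Besides calculus, Plancherel's theorem, Schur's test and Khintchine's inequality, the proof of Theorem \ref{main} uses only the bilinear Riesz--Thorin theorem \cite[\S4.4, \S5.1]{BL}, in the following form. Suppose a sesquilinear map into a Banach space is defined on pairs of step functions with prescribed time supports. If it has norm at most $K_i$ on $L^2_tL^{p_i}_x\times L^2_tL^{p_i}_x$ for $i=0,1$, then it has norm at most $K_0^{1-\kappa}K_1^{\kappa}$ on $L^2_tL^p_x\times L^2_tL^p_x$, where $\frac1p=\frac{1-\kappa}{p_0}+\frac\kappa{p_1}$ and $0\le\kappa\le1$.

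Implicit constants depend only on $n$, $C_0$ and the exponents.

\section{Reductions and geometry}\label{s:red}

The support hypotheses pass to subsets of $E_1,E_2$. By truncation and Fatou's lemma, we may assume that the $E_j$ are compact and that $u,v$ have finitely many components. Let $u^\pm=\sum\pm u^{(i)}$ and $v^\pm=\sum\pm v^{(i)}$ be the sums of the components with independent random signs. Khintchine's inequality gives $|u||v|\lesssim\mathbb E|u^\pm v^\pm|$ pointwise. Also $\mathbb E\|u^\pm(0)\|_2\le\|u_0\|_2$, and likewise for $v$. By Minkowski's inequality it suffices to treat scalar waves.

Replace $\Phi_j(\xi)$ by $(d_0V)^{-1}\Phi_j(d_0\xi)$ and $u(t,x)$ by $u(t/(d_0V),x/d_0)$, and likewise for $v$. This replaces $(d_0,V,H_j)$ by $(1,1,d_0H_j/V)$ and preserves the hypotheses and \eqref{goal}. So from now on
\begin{equation}\label{norm}
d_0=V=1,\qquad |\nabla^m\Phi_j|\le H_j\le1\quad\text{on }\Lambda_j\quad(2\le m\le5n).
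\end{equation}
Put $\Omega_j=E_j+B_{1/2}$. The order $H_2\le H_1$ is not used before Section \ref{s:proof}. The hypotheses (A1), (S1) and (S2) enter only through the next lemma.

\begin{lemma}\label{geom}
Let $\{j,k\}=\{1,2\}$.

\textup{(i)} Fix $\xi\in\Lambda_j$, and put $W(\eta)=\nabla\Phi_k(\eta)-\nabla\Phi_j(\xi)$ and $S=H_j^{-1}\nabla^2\Phi_j(\xi)$. For all $\eta,\nu\in\Lambda_k$ we have $1\lesssim|W(\eta)|\le1$ and
\begin{equation}\label{rot}
|W(\eta)\cdot Y|+|\theta W(\nu)+SY|\gtrsim|\theta|+|Y|\qquad(\theta\in\R,\ Y\in\R^n).
\end{equation}

\textup{(ii)} For every $h\in\R^n$ and every Borel function $\omega\ge0$ on $\R$,
\begin{equation}\label{size}
\int_{\Omega_j\cap(h-\Omega_k)}\omega\big(\Phi_j(\xi)+\Phi_k(h-\xi)\big)\,d\xi\lesssim\int_\R\omega .
\end{equation}
\end{lemma}

\begin{proof}
(i) Clearly $|W|\le1$ and $|S|\le1$. Since $H_k>0$, we have $W(\eta)\ne0$ for some $\eta$. For any such $\eta$, the set $\Sigma_j(\Phi_j(\xi)+\Phi_k(\eta),\xi+\eta)$ is near $\xi$ a hypersurface, with normal $W(\eta)$ at $\xi$. Letting $\xi'\to\xi$ along it in (A1) gives
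\[
|SY\wedge W(\nu)|\ge C_0|Y|\qquad\text{for all }Y\perp W(\eta),\ \nu\in\Lambda_k .
\]
As $n\ge2$, this forces $|W(\nu)|\gtrsim1$ for every $\nu$, so the display holds for every $\eta$. For general $Y$, subtracting the component along $W(\eta)$ gives $|Y|\lesssim|W(\eta)\cdot Y|+|SY\wedge W(\nu)|$. Now \eqref{rot} follows from
\[
|SY\wedge W(\nu)|\le|\theta W(\nu)+SY|,\qquad |\theta|\lesssim|\theta W(\nu)+SY|+|Y|.
\]

(ii) The function $\varphi(\xi)=\Phi_j(\xi)+\Phi_k(h-\xi)$ is defined on the $\frac12$-neighbourhood of the domain of integration. There $|\nabla\varphi|\gtrsim1$ by (i), and $|\nabla^2\varphi|\le2$. Under (S2), apply the coarea formula. Under (S1), the domain has diameter at most $2$. Cover it by $O(1)$ small balls on each of which $|\partial_i\varphi|\gtrsim1$ for some fixed $i$, and integrate first in $\xi_i$.
\end{proof}

By mollifying the indicator function of $E_j+B_{1/8}$, choose $a_j\in C_c^\infty(E_j+B_{1/4})$ with $0\le a_j\le1$, with $a_j=1$ on $E_j$, and with $|\nabla^ma_j|\lesssim_m1$. Also fix a real smooth function $\chi$, supported in $\{\frac12\le|t|\le2\}$, such that $\sum_{l\ge0}\chi(2^{-l}t)=1$ for $|t|\ge1$.

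\section{A Radon transform}

Fix $\{j,k\}=\{1,2\}$. For $\zeta=(\tau,h)\in\R^{1+n}$ and $R>0$ define
\begin{align*}
\psi(\eta,\nu)&=\Phi_j(h-\eta-\nu)+\Phi_k(\eta)+\Phi_k(\nu)-\tau,\\
M_{R,\zeta}(\eta,\nu)&=a_k(\eta)\,a_k(\nu)\,a_j(h-\eta-\nu)^2\int_\R\chi(t/R)\,e^{it\psi(\eta,\nu)}\,dt .
\end{align*}
This kernel is a dyadic piece of a Radon transform over the hypersurfaces $\{\psi=0\}$. In the notation of Lemma \ref{geom}, with $\xi=h-\eta-\nu$, we have $\nabla_\eta\psi=W(\eta)$, $\nabla_\nu\psi=W(\nu)$ and $\nabla_\nu\nabla_\eta\psi=H_jS$. So \eqref{rot} is the rotational curvature condition of Phong and Stein \cite{PS}. The next lemma is the classical gain of $\frac{n-1}2$ derivatives \cite[Chapter XI]{S}. We prove it, by the usual $TT^*$ method, because we need uniformity in $H_j$ and in the supports.

\begin{lemma}\label{radon}
If $H_jR\ge1$, the operator with kernel $M_{R,\zeta}$ has norm $\lesssim(H_jR)^{-\frac{n-1}2}$ on $L^2(\R^n)$, uniformly in $\zeta$.
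\end{lemma}

\begin{proof}
Write $H=H_j$ and $M=M_{R,\zeta}$.

\emph{Step 1: localisation.} Let $\delta\le\frac18$ be a small constant depending only on $n$ and $C_0$. Take a real $\beta\in C_c^\infty(B_\delta)$ with $\int\beta^2=1$, and put $\beta_{\eta_0}=\beta(\cdot-\eta_0)$. Let $M^{\eta_0,\nu_0}$ be the operator with kernel $\beta_{\eta_0}(\eta)M(\eta,\nu)\beta_{\nu_0}(\nu)$. It vanishes unless $(\eta_0,\nu_0)$ lies in
\[
D=\{(\eta_0,\nu_0)\in\Omega_k\times\Omega_k:\ h-\eta_0-\nu_0\in\Omega_j\},
\]
and in that case $\psi$ is defined on all of $(\eta_0+B_\delta)\times(\nu_0+B_\delta)$. We claim that
\begin{equation}\label{block}
\|M^{\eta_0,\nu_0}\|\lesssim(HR)^{-\frac{n-1}2}\,(1+|\psi(\eta_0,\nu_0)|)^{-2}.
\end{equation}
This suffices. Indeed,
\[
|\langle Mf,g\rangle|\le\iint_D\|M^{\eta_0,\nu_0}\|\,\|\beta_{\nu_0}f\|_2\,\|\beta_{\eta_0}g\|_2\,d\eta_0\,d\nu_0,
\qquad\int\|\beta_{\nu_0}f\|_2^2\,d\nu_0=\|f\|_2^2,
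\]
and the symmetric kernel $\mathbf 1_D(1+|\psi|)^{-2}$ is bounded on $L^2$ by \eqref{size} and Schur's test.

If $|\psi(\eta_0,\nu_0)|\ge1$, then $|\psi|\ge\frac12|\psi(\eta_0,\nu_0)|$ on the support of the localised kernel. That kernel is then $O\big(R\,(R|\psi(\eta_0,\nu_0)|)^{-n-1}\big)$, which gives \eqref{block} because $R\ge HR\ge1$. It remains to prove $\|M^{\eta_0,\nu_0}\|^2\lesssim(HR)^{1-n}$.

\emph{Step 2: the kernel of $TT^*$.} Let $K(\eta,\tilde\eta)$ be the kernel of $M^{\eta_0,\nu_0}(M^{\eta_0,\nu_0})^*$. Fix $\eta,\tilde\eta\in\eta_0+B_\delta$, and put
\[
y=\eta-\tilde\eta,\qquad \Delta(\nu)=\psi(\eta,\nu)-\psi(\tilde\eta,\nu).
\]
Writing the two time variables as $R\sigma+\theta$ and $R\sigma$, we get
\[
K(\eta,\tilde\eta)=R\int_\R\Big(\iint e^{i\phi(\sigma,\nu)}\chi(\sigma+\theta/R)\,\chi(\sigma)\,b(\nu)\,d\sigma\,d\nu\Big)d\theta,
\qquad\phi=\theta\,\psi(\eta,\nu)+R\sigma\Delta(\nu).
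\]
Here $b$ is the product of the frequency cutoffs. It is supported in $\nu_0+B_\delta$, and its derivatives are bounded uniformly in all parameters.

Put $\xi=h-\eta-\nu$. Then $\nabla\Delta(\nu)=\nabla\Phi_j(\xi+y)-\nabla\Phi_j(\xi)$. By \eqref{norm} and Taylor's formula,
\[
\Delta=W(\eta)\cdot y+O(\delta|y|),\qquad
\nabla\Delta=HSy+O(\delta H|y|),\qquad
|\nabla^m\Delta|\lesssim H|y|\quad(1\le m\le n+3),
\]
with constants independent of $\delta$. (Note that $n+4\le5n$.) Let $\lambda=|\theta|+RH|y|$. It follows that all derivatives of $\phi$ in $(\sigma,\nu)$ of orders $2,\dots,n+3$ are $O(\lambda)$. Moreover, with $Y=RH\sigma y$,
\[
H\partial_\sigma\phi=\sigma^{-1}W(\eta)\cdot Y+O(\delta\lambda),\qquad
\nabla_\nu\phi=\theta W(\nu)+SY+O(\delta\lambda).
\]
Since $\frac12\le|\sigma|\le2$ and $H\le1$, \eqref{rot} gives $|\nabla_{\sigma,\nu}\phi|\gtrsim\lambda$ if $\delta$ is small. Also $R|\Delta(\nu_0)|\le|\partial_\sigma\phi|+O(\lambda)$. Hence
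\[
|\nabla_{\sigma,\nu}\phi|\gtrsim\lambda+R|\Delta(\nu_0)|
\]
on the support of the integrand. Integrating by parts $n+2$ times bounds the inner integral by $C(1+\lambda+R|\Delta(\nu_0)|)^{-n-2}$. Integrating in $\theta$, we obtain
\[
|K(\eta,\tilde\eta)|\lesssim R\,\big(1+RH|y|+R|\Delta(\nu_0)|\big)^{-n-1}.
\]

\emph{Step 3: Schur's test.} We have $|\nabla_\eta\psi|\gtrsim1$ and $|\nabla_\eta^2\psi|\le2$. So if $\delta$ is small, one partial derivative of $\psi(\cdot,\nu_0)$, say the first, is $\gtrsim1$ in absolute value throughout $\eta_0+B_\delta$. On this ball the map
\[
\tilde\eta\mapsto\big(R\Delta(\nu_0),\,RHy_2,\dots,RHy_n\big)
\]
is therefore injective, with Jacobian $\gtrsim R(RH)^{n-1}$. Thus $\int|K(\eta,\tilde\eta)|\,d\tilde\eta\lesssim(RH)^{1-n}$. Since $K$ is Hermitian, Schur's test completes the proof.
\end{proof}

\section{The dispersive estimate}

Let $X_j(\xi)=(\Phi_j(\xi),\xi)\in\R^{1+n}$. For $z=(t,x)$ put
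\[
U_jf(z)=\int e^{iz\cdot X_j(\xi)}a_j(\xi)f(\xi)\,d\xi .
\]
Thus $u=(2\pi)^{-n}U_1\widehat{u_0}$ and $v=(2\pi)^{-n}U_2\widehat{v_0}$.

From now on $F$ and $G$ are step functions on $\R^{1+n}$, that is, finite linear combinations of indicator functions of bounded boxes. For $I\subset\R$ we write $F_I=\mathbf 1_I(t)F$, and we say that $F$ \emph{lives on} $I$ if $F=F_I$. Define the operator $T_F$ on $L^2(\R^n)$ by
\[
\int_{\R^n}g\cdot T_Ff=\int_{\R^{1+n}}F\cdot U_1f\cdot U_2g .
\]
With $\check F(\zeta)=\int e^{iz\cdot\zeta}F(z)\,dz$, its kernel is
\[
T_F(\eta,\xi)=a_2(\eta)\,a_1(\xi)\,\check F\big(X_1(\xi)+X_2(\eta)\big).
\]
There are two elementary bounds:
\begin{equation}\label{easy}
\|T_F\|\lesssim\|F\|_{1,\infty},\qquad\|T_F\|\lesssim\|F\|_{2,2}.
\end{equation}
The first holds because $\|U_jf(t)\|_2\lesssim\|f\|_2$. For the second, bound the Hilbert--Schmidt norm: substitute $h=\xi+\eta$ and apply \eqref{size} with $\omega=|\check F(\cdot,h)|^2$.

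\begin{proposition}\label{disp}
If $F$ and $G$ live on sets at distance at least $d>0$, then
\[
\|T_FT_G^*\|\lesssim(1+H_1d)^{-\frac{n-1}2}\|F\|_{2,2}\|G\|_{2,2},\qquad
\|T_F^*T_G\|\lesssim(1+H_2d)^{-\frac{n-1}2}\|F\|_{2,2}\|G\|_{2,2}.
\]
\end{proposition}

\begin{proof}
Transposing $T_F$ exchanges the indices $1$ and $2$, so it suffices to prove the first bound. By \eqref{easy} we may assume $H_1d\ge1$. The kernel of $T_FT_G^*$ is
\[
Q(\eta,\nu)=a_2(\eta)a_2(\nu)\int a_1(\xi)^2\,\check F\big(X_1(\xi)+X_2(\eta)\big)\,
\overline{\check G\big(X_1(\xi)+X_2(\nu)\big)}\,d\xi .
\]
For $t$ and $s$ in the time supports of $F$ and $G$ we have
\[
1=\sum_R\chi\Big(\frac{t-s}R\Big)=\sum_R\int_\R\rho_R(\sigma)e^{i\sigma(t-s)}\,d\sigma,
\qquad\rho_R(\sigma)=\frac1{2\pi}\int\chi(t'/R)e^{-it'\sigma}\,dt',
\]
where $R$ runs over finitely many of the values $d,2d,4d,\dots$. Insert this in the integrals defining $\check F$ and $\check G$. With $e_0=(1,0)\in\R^{1+n}$, we get
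\[
Q(\eta,\nu)=a_2(\eta)a_2(\nu)\sum_R\iint\rho_R(\sigma)a_1(\xi)^2\,
\check F\big(\sigma e_0+X_1(\xi)+X_2(\eta)\big)\,
\overline{\check G\big(\sigma e_0+X_1(\xi)+X_2(\nu)\big)}\,d\sigma\,d\xi .
\]
These integrals converge absolutely. Now change variables from $(\sigma,\xi)$ to
\[
\zeta=(\tau,h)=\sigma e_0+X_1(\xi)+X_2(\eta)+X_2(\nu).
\]
The Jacobian is $1$. We have $\xi=h-\eta-\nu$ and $\sigma=-\psi(\eta,\nu)$, with $(j,k)=(1,2)$. Therefore
\[
Q(\eta,\nu)=\frac1{2\pi}\sum_R\int M_{R,\zeta}(\eta,\nu)\,\check F\big(\zeta-X_2(\nu)\big)\,
\overline{\check G\big(\zeta-X_2(\eta)\big)}\,d\zeta .
\]
The point is that $\check F$ now depends on $\nu$ instead of $\eta$, and $\check G$ on $\eta$ instead of $\nu$. Given $f,g\in L^2(\Omega_2)$, put
\[
f_\zeta(\nu)=f(\nu)\,\check F(\zeta-X_2(\nu)),\qquad g_\zeta(\eta)=g(\eta)\,\check G(\zeta-X_2(\eta)).
\]
Then $\int\|f_\zeta\|_2^2\,d\zeta=\|f\|_2^2\|\check F\|_2^2$, and likewise for $g_\zeta$. Lemma \ref{radon} and Cauchy--Schwarz in $\zeta$ give
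\[
|\langle T_FT_G^*f,g\rangle|\le\sum_R\int|\langle M_{R,\zeta}f_\zeta,g_\zeta\rangle|\,d\zeta
\lesssim\sum_R(H_1R)^{-\frac{n-1}2}\|F\|_{2,2}\|G\|_{2,2}\|f\|_2\|g\|_2 .
\]
Summing the geometric series finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

From here on we use only \eqref{easy} and Proposition \ref{disp}. Put
\[
\alpha_p=\frac{n+1}{2p}-\frac12 .
\]
This is an affine function of $1/p$, with $\alpha_2=\frac{n-1}4$ and $\alpha_{n+1}=0$.

\subsection{The case $q=2$}
This is the standard $TT^*$ argument with a dyadic decomposition in time, as in \cite{KT}.

\begin{lemma}\label{q2}
If $2\le p<n+1$, then $\|T_F\|\lesssim H_1^{\frac1p-\frac12}\|F\|_{2,p}$. If $n+1<p<\infty$ and $F$ lives on an interval of length $L$, the same bound holds with an extra factor $(H_1L)^{-\alpha_p}$.
\end{lemma}

The second statement is needed only for Theorem \ref{end}.

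\begin{proof}
By \eqref{easy} we may assume $p>2$. Use the Whitney decomposition of $\{(t,s):t\ne s\}$ into squares $I\times J$, where $I,J$ are non-adjacent dyadic intervals of the same length $R$ with adjacent parents. Then $\dist(I,J)\ge R$, and each $I$ has at most three partners $J$. We have $T_FT_F^*=\sum T_{F_I}T_{F_J}^*$, and the sum converges absolutely by the first bound in \eqref{easy}.

Consider the map $(F,G)\mapsto T_FT_G^*$ on functions living on $I$ and $J$. By \eqref{easy} it has norm $\lesssim R$ with respect to $L^2_tL^\infty_x$. By Proposition \ref{disp} it has norm $\lesssim(1+H_1R)^{-\frac{n-1}2}$ with respect to $L^2_tL^2_x$. Interpolate, and sum over the squares of each size by Cauchy--Schwarz:
\[
\|T_F\|^2\lesssim\sum_{R\in2^{\mathbb Z}}R^{1-\frac2p}(1+H_1R)^{-\frac{n-1}p}\,\|F\|_{2,p}^2 .
\]
For $2<p<n+1$ the sum is $\lesssim H_1^{\frac2p-1}$. In the second case only $R\le L$ contribute, and the sum is $\lesssim H_1^{-\frac{n-1}p}L^{1-\frac{n+1}p}=H_1^{\frac2p-1}(H_1L)^{-2\alpha_p}$.
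\end{proof}

\subsection{General $q$}
Let
\[
p=r',\qquad\alpha=\frac1q-\frac12\ge0,\qquad\Gamma=H_1^{\frac1p-\frac12}H_2^{-\alpha}.
\]
Since $uv$ is continuous, its norm can be computed by testing against step functions. So \eqref{goal} follows from
\begin{equation}\label{dual}
\|T_F\|\lesssim\Gamma\,\|F\|_{q',p}.
\end{equation}
The hypothesis on $(q,r)$ says that $\alpha<\alpha_p$; in particular $2\le p<n+1$. By H\"older's inequality,
\begin{equation}\label{holder}
\|F_I\|_{2,p}\le|I|^\alpha\|F\|_{q',p}.
\end{equation}

For $p_0>p$, define $\kappa\in(0,1]$ and $\gamma>0$ by
\begin{equation}\label{gamma}
\frac1p=\frac{1-\kappa}{p_0}+\frac\kappa2,\qquad
\gamma=\kappa\,\frac{n-1}4=\alpha_p-(1-\kappa)\alpha_{p_0}.
\end{equation}
Choose $p_0\in(p,n+1)$ so close to $n+1$ that $\gamma>\alpha$. Interpolate Proposition \ref{disp} with the bound for $\|T_F\|\|T_G\|$ given by Lemma \ref{q2} at $p_0$. Since $H_2\le H_1$ and $(1-\kappa)(\frac2{p_0}-1)=\frac2p-1$, we obtain
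\begin{equation}\label{far}
\|T_FT_G^*\|+\|T_F^*T_G\|\lesssim H_1^{\frac2p-1}(H_2d)^{-2\gamma}\|F\|_{2,p}\|G\|_{2,p}
\end{equation}
whenever $F$ and $G$ live on sets at distance at least $d$.

We also need an elementary inequality of Cotlar type for finitely many Hilbert space operators:
\begin{equation}\label{cotlar}
\Big\|\sum_iT_i\Big\|^2\le\max_i\|T_i\|^2+\sum_{i\ne i'}\big(\|T_i^*T_{i'}\|+\|T_iT_{i'}^*\|\big).
\end{equation}
Indeed, the left side is at most $\|\sum_iT_i^*T_i\|+\sum_{i\ne i'}\|T_i^*T_{i'}\|$. With $\mathbf Tf=(T_if)_i$, the first term is $\|\mathbf T^*\mathbf T\|=\|\mathbf T\mathbf T^*\|$. This is the norm of the operator matrix $(T_iT_{i'}^*)$, whose diagonal part has norm $\max_i\|T_i\|^2$.

For $l\ge0$, let $A_l$ be the supremum of $\|T_F\|$ over all $F$ with $\|F\|_{q',p}\le1$ that live on an interval of length $2^l/H_2$. We must show that $\sup_lA_l\lesssim\Gamma$. Lemma \ref{q2} and \eqref{holder} give $A_0\lesssim\Gamma$.

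Let $R=2^l/H_2$, and let $F$ live on an interval of length $2R$, with $\|F\|_{q',p}\le1$. We create gaps by averaging, a one-dimensional form of a device of Tao \cite[Lemma 6.1]{T1}. For $0<\epsilon\le\frac12$ put $P=[0,(1-\epsilon)R]+R\mathbb Z$. Then
\[
T_F=\frac1{1-\epsilon}\cdot\frac1R\int_0^RT_{F_{P+s}}\,ds .
\]
Each $F_{P+s}$ is a sum of at most three pieces. They live on intervals of length at most $R$, at mutual distance at least $\epsilon R$. Apply \eqref{cotlar} to these pieces, and bound the cross terms by \eqref{far} and \eqref{holder}. This gives
\[
A_{l+1}\le(1-\epsilon)^{-1}\big(A_l+C\,\Gamma\,\epsilon^{-\gamma}\,2^{-l(\gamma-\alpha)}\big).
\]
Take $\epsilon=\epsilon_l=\frac12\,2^{-l(\gamma-\alpha)/(2\gamma)}$. Then $\prod_l(1-\epsilon_l)^{-1}$ and $\sum_l\epsilon_l^{-\gamma}2^{-l(\gamma-\alpha)}$ both converge. Hence $\sup_lA_l\lesssim\Gamma$. This proves \eqref{dual}, and with it Theorem \ref{main}. \qed

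\section{The endline: proof of Theorem \ref{end}}\label{s:end}

Keep the notation $p,\alpha,\Gamma$. Now $\alpha=\alpha_p$, $2\le p\le n+1$ and $q'<\infty$. In \eqref{gamma} choose $p_0>n+1$ so close to $n+1$ that $\gamma-\alpha=-(1-\kappa)\alpha_{p_0}$ lies in $[0,\varepsilon]$. It suffices to prove \eqref{dual} with $\Gamma$ replaced by
\[
\Gamma_*=\Gamma\,(H_1/H_2)^{\gamma-\alpha}.
\]

Let $\|F\|_{q',p}\le1$, and write $T_I=T_{F_I}$. Interpolate as in \eqref{far}, now using the second part of Lemma \ref{q2}, and apply \eqref{holder}. For intervals $I,J$ at distance $d>0$ this gives
\begin{equation}\label{far2}
\begin{split}
\|T_IT_J^*\|+\|T_I^*T_J\|
&\lesssim H_1^{\frac2p-1}(H_2d)^{-2\gamma}\big(H_1^2|I||J|\big)^{\gamma-\alpha}\big(|I||J|\big)^\alpha\\
&=\Gamma_*^2\,\Big(\frac{|I||J|}{d^2}\Big)^\gamma .
\end{split}
\end{equation}

Fix $L>0$. Let $A$ be the supremum of $\|T_F\|$ over all $F$ that live on $[-L,L]$ and have $\|F\|_{q',p}\le1$. It is finite, by interpolating the two bounds in \eqref{easy}. Take such an $F$ and an integer $N\ge2$. We divide time according to the mass of $F$, in the spirit of Christ and Kiselev \cite{CK}. Since $q'<\infty$, there is a set $Z$ of $N$ points such that $\|F_I\|_{q',p}\le N^{-1/q'}$ for every interval $I$ disjoint from $Z$.

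Let $\mathcal I$ be the family of maximal dyadic intervals $I$ with $\dist(I,Z)\ge|I|$. They partition $\R\setminus Z$, and $T_F=\sum_{I\in\mathcal I}T_I$ in norm by \eqref{easy}. By maximality $\dist(I,Z)\le3|I|$, so $\mathcal I$ contains $O(N)$ intervals of each length. Also $\|T_I\|\le N^{-1/q'}A$.

Call $I,J\in\mathcal I$ \emph{close} if $\dist(I,J)<\frac12\max(|I|,|J|)$. If they are close and $|J|\le|I|$, then
\[
|I|\le\dist(I,Z)\le\tfrac12|I|+4|J|,
\]
so $|I|\le8|J|$. Hence each $I$ is close to at most $C_1$ intervals, where $C_1$ is an absolute constant. If $I$ and $J$ are not close, the right side of \eqref{far2} is $\lesssim\Gamma_*^2\min(|I|/|J|,|J|/|I|)^\gamma$.

The Cotlar--Stein lemma \cite[Chapter VII]{S} states that every finite subsum of $\sum T_I$ has norm at most
\[
\sup_I\sum_J\max\big(\|T_IT_J^*\|,\|T_I^*T_J\|\big)^{1/2}.
\]
Separating the close intervals from the others, and taking the supremum over $F$, we conclude that
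\[
A\le C_1N^{-1/q'}A+CN\,\Gamma_* .
\]
Choose $N$ with $C_1N^{-1/q'}\le\frac12$. Then $A\lesssim\Gamma_*$ uniformly in $L$, which proves Theorem \ref{end}. \qed

\begin{thebibliography}{99}

\bibitem{B} I.~Bejenaru, \emph{Optimal bilinear restriction estimates for general hypersurfaces and the role of the shape operator}, Int. Math. Res. Not. (2017); arXiv:1601.01000.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}, Springer, 1976.

\bibitem{BMV} S.~Buschenhenke, D.~M\"uller and A.~Vargas, \emph{A Fourier restriction theorem for a two-dimensional surface of finite type}, Anal. PDE 10 (2017); arXiv:1508.00791.

\bibitem{C} T.~Candy, \emph{Multi-scale bilinear restriction estimates for general phases}, Math. Ann. 375 (2019); arXiv:1707.08944.

\bibitem{CK} M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).

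\bibitem{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{JL} J.~Lee, \emph{An endpoint estimate of the bilinear paraboloid restriction operator}, arXiv:2106.15619.

\bibitem{L} S.~Lee, \emph{Bilinear restriction estimates for surfaces with curvatures of different signs}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem{LV1} S.~Lee and A.~Vargas, \emph{Sharp null form estimates for the wave equation}, Amer. J. Math. 130 (2008).

\bibitem{LV2} S.~Lee and A.~Vargas, \emph{Restriction estimates for some surfaces with vanishing curvatures}, J. Funct. Anal. 258 (2010).

\bibitem{PS} D.~H.~Phong and E.~M.~Stein, \emph{Hilbert integrals, singular integrals, and Radon transforms I}, Acta Math. 157 (1986).

\bibitem{ST} R.~Schippa and D.~Tataru, \emph{Wave packet decompositions and sharp bilinear estimates for rough Hamiltonian flows}, arXiv:2509.23551.

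\bibitem{S} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Sto} B.~Stovall, \emph{Linear and bilinear restriction to certain rotationally symmetric hypersurfaces}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1710.07683.

\bibitem{T1} T.~Tao, \emph{Endpoint bilinear restriction theorems for the cone, and some sharp null form estimates}, Math. Z. 238 (2001); arXiv:math/9909066.

\bibitem{T2} T.~Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. 13 (2003).

\bibitem{Te} F.~Temur, \emph{An endline bilinear cone restriction estimate for mixed norms}, Math. Z. 273 (2013); arXiv:1108.2688.

\bibitem{V} A.~Vargas, \emph{Restriction theorems for a surface with negative curvature}, Math. Z. 249 (2005).

\bibitem{W} T.~Wolff, \emph{A sharp bilinear cone restriction estimate}, Ann. of Math. 153 (2001); arXiv:math/0105266.

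\bibitem{Y} J.~U.~Yang, \emph{An endline bilinear restriction estimate for paraboloids}, arXiv:2202.13905.

\end{thebibliography}

\end{document}
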